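\documentclass[11pt, reqno]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\SNH}{S\!N^*\!H}
\newcommand{\muH}{\mu_{H,p}}
\newcommand{\dbox}{\dim_{\operatorname{box}}}
\DeclareMathOperator{\supp}{supp}

\title[Eigenfunction averages and weak limits]{On the growth of eigenfunction averages: a proof by weak limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canzani and Galkowski bounded the average of a quasimode over a submanifold $H$ of codimension $k$ in terms of the absolutely continuous part of its defect measure in the directions conormal to $H$. We give a short proof of their estimate. After a partial Fourier transform, the average is the pairing of a bounded sequence in $L^2$ with a fixed function, and an energy inequality bounds the weak limits of this sequence pointwise. The proof gives the optimal constant $(2\pi)^{\frac{1-k}{2}}$ and applies to $O(h)$ quasimodes and Sobolev weights. We also show that, for general operators, averages over subsets of $H$ require a restriction bound which the original argument uses. The improved averages for non-recurrent submanifolds and for curves in Anosov surfaces follow quickly.
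\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact Riemannian manifold of dimension $n$ without boundary, and let $\{\phi_h\}$ be Laplace eigenfunctions,
\[
(-h^2\Delta_g-1)\phi_h=0,\qquad \|\phi_h\|_{L^2(M)}=1.
\]
If $H\subset M$ is a compact submanifold of codimension $k$ with volume measure $\sigma_H$, then
\begin{equation}\label{e:std}
\int_H\phi_h\,d\sigma_H=O\big(h^{\frac{1-k}{2}}\big),\qquad h\to0^+.
\end{equation}
This is due to Good \cite{Good} and Hejhal \cite{Hej} for closed geodesics in hyperbolic surfaces, and to Zelditch \cite{Zel} in general. Chen--Sogge \cite{CS} replaced $O$ by $o$ for geodesics in negatively curved surfaces, and Wyman \cite{Wym} did so when almost no geodesic leaving $H$ normally returns normally. Conditions on the defect measure of $\{\phi_h\}$ were given by Galkowski \cite{Gal} for points and by Canzani--Galkowski--Toth \cite{CGT} for hypersurfaces.

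Canzani and Galkowski \cite{CG} unified these results through a single estimate, \cite[Theorem 6]{CG}, which bounds the constant in \eqref{e:std} in terms of the defect measure. The purpose of this article is to give a simpler proof of that estimate, which is Theorem~\ref{t:main} below. We first state two of its consequences. They are \cite[Theorems 1--3]{CG}.

\begin{theorem}\label{t:2d}
Let $(M,g)$ be a compact surface with Anosov geodesic flow, and let $\gamma:[a,b]\to M$ be a smooth immersed curve with unit normal $\nu$. Then all sequences of Laplace eigenfunctions satisfy
\[
\Big|\int_a^b\phi_h(\gamma(s))\,ds\Big|+\Big|\int_a^b h\partial_\nu\phi_h(\gamma(s))\,ds\Big|=o(1).
\]
\end{theorem}

From now on $H$ is an embedded submanifold of codimension $1\le k\le n$, without boundary but not necessarily closed. A compact submanifold with boundary is regarded as a subset of a slightly larger $H$. We write $\pi_H:\SNH\to H$ for the unit conormal bundle, $\sigma$ for the measure on $\SNH$ given by $\sigma_H$ and the area on the fibers, and $G^t$ for the geodesic flow. The \emph{recurrent set} $\mathcal R_H$ consists of those $\rho\in\SNH$ such that, for each neighborhood $B\subset\SNH$ of $\rho$, the set $\{t:G^t(\rho)\in B\}$ is unbounded above and below. Finally, $\dbox$ denotes upper box dimension.

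\begin{theorem}\label{t:recur}
Let $A\Subset H$ satisfy $\dbox(\partial A)<n-k-\frac12$ and $\sigma(\mathcal R_H\cap\pi_H^{-1}(A))=0$. Then for all sequences of Laplace eigenfunctions and all smooth real vector fields $X$,
\[
\Big|\int_A\phi_h\,d\sigma_H\Big|+\Big|\int_A hX\phi_h\,d\sigma_H\Big|=o\big(h^{\frac{1-k}{2}}\big).
\]
\end{theorem}

\subsection{Quasimodes and the main estimate}

Let $P\in\Psi_h^m(M)$ be a semiclassical pseudodifferential operator with real principal symbol $p$, and let $\varphi_t=\exp(tH_p)$. We call $\{\phi_h\}$ a \emph{compactly microlocalized quasimode} for $P$ if, for some $\chi\in C_c^\infty(T^*M)$,
\[
\|\phi_h\|_{L^2}=1,\qquad \|P\phi_h\|_{L^2}=O(h),\qquad (1-Op_h(\chi))\phi_h=O_{C^\infty}(h^\infty).
\]
(The definition in \cite{CG} asks for $P\phi_h=o(h)$.) The sequence has \emph{defect measure} $\mu$ if $\langle Op_h(a)\phi_h,\phi_h\rangle\to\int a\,d\mu$ for all $a\in C_c^\infty(T^*M)$. In that case $\mu$ is a probability measure carried by $\{p=0\}$.

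Set $\Sigma:=N^*\!H\cap\{p=0\}$. We say that $H$ is \emph{conormally transverse for $p$} if at no point of $\Sigma$ is the projection of $H_p$ to $M$ tangent to $H$. Then each $\Sigma\cap N_x^*H$ is a hypersurface in the Euclidean space $N^*_xH$. Writing $dS$ for its area measure, which is counting measure if $k=1$, we put
\[
d\sigma:=dS\,d\sigma_H\quad\text{on }\Sigma.
\]
Following \cite{CG}, for $B\Subset\Sigma$ Borel and $\rho\in\Sigma$ we define
\begin{equation}\label{e:muH}
\muH(B):=\lim_{T\to0^+}\frac1{2T}\,\mu\Big(\bigcup_{|t|\le T}\varphi_t(B)\Big),\qquad
|H_pr_H|(\rho):=\lim_{t\to0}|H_pr_H(\varphi_t(\rho))|,
\end{equation}
where $r_H$ is the distance to $H$. If $\mu$ is flow invariant, the first quotient is constant for small $T$. We check in Section~\ref{s:exist} that its limit exists and is a measure in all cases.

Averages over subsets of $H$ involve the restriction bound
\begin{equation}\label{e:restr}
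\|\phi_h\|_{L^2(K)}=O\big(h^{\frac14-\frac k2}\big)\qquad\text{for all compact }K\subset H.
\end{equation}
For Laplace eigenfunctions this is due to Burq--G\'erard--Tzvetkov \cite{BGT}. By Tacy \cite[Theorem 1.7]{Tacy}, it holds for every compactly microlocalized quasimode provided that $\partial_\xi p\ne0$ on $\{p=0\}$ and each $\{p=0\}\cap T_x^*M$ has definite second fundamental form. We write $W^{s,2}_c(H)$ for the compactly supported functions in the $L^2$ Sobolev space of order $s$.

\begin{theorem}\label{t:main}
Let $P$ have real principal symbol $p$, let $H$ be conormally transverse for $p$, and let $\{\phi_h\}$ be a compactly microlocalized quasimode for $P$ with defect measure $\mu$. Write $\muH=f\,d\sigma+\mu^{\rm s}$ with $\mu^{\rm s}\perp\sigma$. Then
\begin{equation}\label{e:main}
\limsup_{h\to0^+}h^{\frac{k-1}{2}}\Big|\int_H w\,\phi_h\,d\sigma_H\Big|
\le(2\pi)^{\frac{1-k}{2}}\int_\Sigma|w|\sqrt{f\,|H_pr_H|^{-1}}\;d\sigma
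\end{equation}
under either of the following assumptions.
\begin{enumerate}[label=\textbf{\Alph*.},ref=\Alph*]
\item\label{A} $w\in W_c^{1/2,2}(H)$. This includes all $w\in C_c^\infty(H)$.
\item\label{B} $w\in W_c^{1/4,2}(H)$ and \eqref{e:restr} holds. This includes $w=w_01_A$ whenever $w_0\in C^\infty(H)$, $A\Subset H$ and $\dbox(\partial A)<n-k-\frac12$.
\end{enumerate}
\end{theorem}

\begin{remark}
The estimate in \cite{CG} has an unspecified constant $C_{n,k}$ and uses the Sasaki volume on $\Sigma$. The Sasaki metric is Euclidean on the fibers, and the projection to $M$ does not increase lengths. Hence that volume is $\kappa\,d\sigma$ with $\kappa\ge1$. Using it in place of $\sigma$ multiplies the integrand on the right of \eqref{e:main} by $\sqrt\kappa$. Thus \eqref{e:main} implies the Sasaki version.
\end{remark}

\begin{remark}\label{r:counter}
In the October 2017 arXiv text of \cite{CG}, to which all our references point, Theorem 6 is stated for $w_01_A$ and arbitrary $P$ without hypothesis \eqref{e:restr}, although the proof there invokes \eqref{e:restr}. Without some such hypothesis the statement is false.

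Indeed, on $(\R/2\pi\Z)^2$ take $H=\{x_1=0\}$ and $A=\{0\le x_2\le\pi\}\subset H$. Let $P=p(hD)$, where $p$ is real, $1-p\in C_c^\infty(\{\xi_2>0\})$, and $p=0$ on the disc $D$ of radius $1$ about $(0,2)$. Then $\Sigma=\emptyset$, so the right side of \eqref{e:main} vanishes. Let $\phi_h$ be the normalized sum of $e^{i\langle m,x\rangle}$ over the $N\asymp h^{-2}$ points $m\in\Z^2$ with $hm\in D$ and $m_2$ odd. Then $P\phi_h=0$, but
\[
\Big|\int_A\phi_h\,d\sigma_H\Big|=\frac1{2\pi\sqrt N}\sum_m\frac2{m_2}\ge c>0.
\]
Thus Theorem~\ref{t:main} contains everything that the argument of \cite{CG} establishes for that theorem. We recall that the journal version adds a curvature condition on $p$ at this point, but we have not checked its wording.
\end{remark}

\begin{remark}
The constant in \eqref{e:main} is optimal for all $n$ and $k$. On $(\R/2\pi\Z)^n$ write $x=(x_1,\bar x,x')$ with $\bar x$ having $k-1$ components. Take $P=hD_{x_1}$, $H=\{x_1=0,\ \bar x=0\}$ and $w=1$, and let $\phi_h$ be the normalized sum of $e^{i\langle m,\bar x\rangle}$ over $m\in\Z^{k-1}$ with $|hm|\le1$. Then $\mu$ is uniform on $\{\bar x=0,\ \xi_1=0,\ \xi'=0,\ |\bar\xi|\le1\}$. Both sides of \eqref{e:main} equal $(2\pi)^{\frac n2-k}\omega^{1/2}$, where $\omega$ is the volume of the unit ball of $\R^{k-1}$. For $k=n$ the same constant appears in the lower bound \cite[Theorem 3]{Gal}.
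\end{remark}

\subsection{Relation with earlier proofs}

The proofs in \cite{Gal,CG} cut $\phi_h$ into pieces carried by thin tubes of bicharacteristics. Each piece is estimated by a rescaled Sobolev inequality, which requires propagation estimates for its higher derivatives. In \cite{CG} the pieces are then summed using two coverings and a maximal inequality, the singular part of $\muH$ is cut out separately, and $h$-dependent cutoffs handle $\partial A$. The geodesic beam method \cite{CGbeams}, surveyed in \cite{Gal2}, runs the tube decomposition at $h$-dependent scales and gives quantitative gains that we do not pursue. Wyman--Xi \cite{WX} obtain improved averages for eigenfunctions from a two-term Kuznecov formula.

Here we take the limit $h\to0$ first. A partial Fourier transform turns the normalized average into $\int wF_h$, where $F_h$ is bounded in $L^2$ on a fixed piece of $\Sigma$. Only a weak limit $F$ of $F_h$ matters. We show that the measure with density $|F|^2$ is dominated by a smooth multiple of $\muH$. This gives a pointwise bound on $|F|$, which explains at once the square root in \eqref{e:main} and the absence of $\mu^{\rm s}$. There are no thin tubes to sum, no derivative estimates, and no $h$-dependent symbols.

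The individual tools are known. The factorization of $p$ and the energy inequality come from Koch--Tataru--Zworski \cite{KTZ}, and their use with flow invariant cutoffs comes from \cite{Gal,CG}. Lemma~\ref{l:weak} is a Fourier transformed version of the fact that a defect measure dominates $|F|^2dy\otimes\delta_{\eta=0}$ when $F$ is the weak limit; see Lions--Paul \cite{LP}. The Sobolev regularity of $1_A$ is as in \cite{FR,Leb}. Our contribution is to apply the weak limit inequality in place of the tube decomposition.

\subsection{Organization of the paper}

Section~\ref{s:main} proves Theorem~\ref{t:main}, using only the basic semiclassical calculus and Lebesgue differentiation. Section~\ref{s:recur} deduces Theorems~\ref{t:2d} and~\ref{t:recur}. We do not revisit the purely dynamical results \cite[Theorems 4 and 8]{CG} on the size of $\mathcal R_H$.

\section{The main estimate: Proof of Theorem~\ref{t:main}}\label{s:main}

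In Section~\ref{s:prelim} we fix coordinates and state a microlocal form of the estimate, Proposition~\ref{p:local}. Sections~\ref{s:weights} and~\ref{s:sets} derive the theorem from it, and Section~\ref{s:key} proves it.

\subsection{Preliminaries}\label{s:prelim}

By a nonnegative partition of unity on $H$, we may assume that $w$ is supported in a Fermi chart $U$ with coordinates $x=(x'',x')\in\R^k\times\R^{n-k}$, in which $H=\{x''=0\}$ and $r_H=|x''|$. We choose $x'$ so that $d\sigma_H=dx'$; this can be arranged by replacing one coordinate with a primitive of the volume density. Then $N^*\!H=\{x''=0,\ \xi'=0\}$. Since $x''(\varphi_t(\rho))=t\,\partial_{\xi''}p(\rho)+O(t^2)$ for $\rho\in\Sigma$, conormal transversality reads
\begin{equation}\label{e:speed}
|H_pr_H|=|\partial_{\xi''}p|\neq0\quad\text{on }\Sigma.
\end{equation}
Multiplication by $(\det g)^{1/4}$ identifies $L^2(U,d\mathrm{vol}_g)$ with $L^2(U,dx)$ and changes neither values on $H$ nor principal symbols. We make this identification from now on.

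For $b\in C_c^\infty(T^*U)$ we use the quantization
\[
Op_h(b)\phi(x)=(2\pi h)^{-n}\iint e^{\frac ih\langle x-\tilde x,\xi\rangle}\,b(\tilde x,\xi)\,\phi(\tilde x)\,d\tilde x\,d\xi,\qquad x\in\R^n.
\]
Thus $Op_h(b)\phi$ is a Schwartz function whose semiclassical Fourier transform is supported in a fixed ball. We write $a^w$ for the Weyl quantization of a symbol $a\in S(1)$, that is, one with all derivatives bounded. Recall from \cite[Chapters 4, 5 and 14]{Zw} that changing the quantization produces an error $O(h)$, and that in operator norm on $L^2$
\begin{gather*}
a^wc^w=(ac)^w+O(h),\qquad [a^w,c^w]=\tfrac hi\{a,c\}^w+O(h^2),\\
\limsup_{h\to0}\|a^w\|\le C_n\sup|a|.
\end{gather*}
The definitions of quasimode and defect measure therefore give
\begin{equation}\label{e:facts}
\|Op_h(bp)\phi_h\|_{L^2}=O(h),\qquad \|a^wOp_h(b)\phi_h\|_{L^2}^2\longrightarrow\int|ab|^2\,d\mu .
\end{equation}
Finally, if the semiclassical Fourier transform of $u$ is supported in $\{|\xi''|\le R\}$, then Cauchy--Schwarz in $\xi''$ gives
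\begin{equation}\label{e:bern}
\|u|_{x''=0}\|_{L^2(\R^{n-k})}\le C_R\,h^{-\frac k2}\|u\|_{L^2(\R^n)}.
\end{equation}

\begin{proposition}\label{p:local}
Every $\rho_0\in N^*\!H\cap T^*U$ has a neighborhood $V\subset T^*U$ such that, for all $b\in C_c^\infty(V;[0,1])$ and $w\in L^2(\R^{n-k})$,
\[
\limsup_{h\to0^+}\,(2\pi h)^{\frac{k-1}2}\Big|\int_{x''=0}w\,Op_h(b)\phi_h\,dx'\Big|\le\int_\Sigma b\,|w|\sqrt{f\,|H_pr_H|^{-1}}\;d\sigma .
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{t:main} for Sobolev weights}\label{s:weights}

Put $s=\frac12$ in case~\ref{A} and $s=\frac14$ in case~\ref{B}. Consider
\[
b(x,\xi)=\chi(x)\,\theta(\xi'')\,\beta(\xi'),
\]
where the three factors are smooth, compactly supported and take values in $[0,1]$. We take $\chi\in C_c^\infty(U)$ equal to $1$ on $\supp w\subset H$, and $\beta$ even and equal to $1$ near $0$. By compact microlocalization we can fix $\theta$, independently of how we shrink $\supp\chi$, so that $\theta(hD_{x''})(\chi\phi_h)=\chi\phi_h+O(h^\infty)$ in all Sobolev norms. Then
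\[
\|\chi\phi_h\|_{L^2(H)}=O\big(h^{\frac{1-k}2-s}\big),
\]
by \eqref{e:bern} in case~\ref{A} and by \eqref{e:restr} in case~\ref{B}. On the other hand, Plancherel's theorem gives, for some $c>0$,
\[
\|(1-\beta(hD_{x'}))w\|^2_{L^2}\le Ch^{2s}\int_{|\eta|\ge c/h}|\eta|^{2s}|\hat w(\eta)|^2\,d\eta=o(h^{2s}).
\]
Since $Op_h(b)=\beta(hD_{x'})\theta(hD_{x''})\chi$, it follows that
\begin{equation}\label{e:cut}
\begin{aligned}
\int_{x''=0}w\,\big(\phi_h-Op_h(b)\phi_h\big)\,dx'
&=\int_{x''=0}\big[(1-\beta(hD_{x'}))w\big]\,\chi\phi_h\,dx'+O(h^\infty)\\
&=o\big(h^{\frac{1-k}2}\big).
\end{aligned}
\end{equation}

Cover the compact set $\{x\in\supp w,\ \xi'=0,\ \xi''\in\supp\theta\}\subset N^*\!H$ by finitely many neighborhoods $V_j$ from Proposition~\ref{p:local}. If the supports of $\chi$ and $\beta$ are small enough, these also cover $\supp b$. Then $b=\sum_jb_j$ with $b_j\in C_c^\infty(V_j;[0,1])$. Apply the proposition to each $b_j$ and add. Since $\sum_j b_j\le1$, this and \eqref{e:cut} prove \eqref{e:main}.\qed

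\subsection{Proof of Theorem~\ref{t:main} for subsets $A\subset H$}\label{s:sets}

We must check that $w=w_01_A$ belongs to $W^{1/4,2}$. We may assume that $d:=n-k\ge1$ and that $w_0$ is supported in a chart. Choose $\alpha\in(\frac12,1]$ with $\dbox(\partial A)<d-\alpha$. Then the $r$-neighborhood of $\partial A$ has volume $O(r^\alpha)$. If $1_A(x'+v)\ne1_A(x')$, then $x'$ is within $|v|$ of $\partial A$. Hence $\|w(\cdot+v)-w\|_{L^2}^2\le C|v|^\alpha$, and
\[
\int_{|v|\le1}\frac{\|w(\cdot+v)-w\|^2_{L^2}}{|v|^{d+\frac12}}\,dv<\infty .
\]
For $w\in L^2(\R^d)$ this is the standard characterization of $W^{1/4,2}$.\qed

\subsection{Weak limits: Proof of Proposition~\ref{p:local}}\label{s:key}

Write $x''=(x_1,\bar x)$, $z=(\bar x,x')\in\R^{n-1}$ and $\zeta=(\bar\xi,\xi')$. Let
\[
\mathcal F_hv(\bar\xi,x')=(2\pi h)^{\frac{1-k}2}\int e^{-\frac ih\langle\bar x,\bar\xi\rangle}v(\bar x,x')\,d\bar x
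\]
be the unitary Fourier transform in $\bar x$; it is the identity if $k=1$. We regard $y=(\bar\xi,x')$ as coordinates on
\[
L:=\{\bar x=0,\ \xi'=0\}\subset T^*\R^{n-1}.
\]
We need two elementary lemmas.

\begin{lemma}\label{l:energy}
Let $Q=hD_{x_1}-\lambda^w(x_1,z,hD_z)$ with $\lambda\in C_c^\infty(\R\times T^*\R^{n-1})$ real. For all Schwartz functions $v$ and all $\e>0$,
\[
\|v(0,\cdot)\|_{L^2(\R^{n-1})}\le(2\e)^{-\frac12}\|v\|_{L^2(|x_1|\le\e)}+\e^{\frac12}h^{-1}\|Qv\|_{L^2(\R^n)}.
\]
\end{lemma}

\begin{proof}
Since $\lambda^w$ is self-adjoint on $L^2_z$, we have $\partial_{x_1}\|v\|^2_{L^2_z}=2\operatorname{Re}\langle\frac ihQv,v\rangle_{L^2_z}$. Thus $|\partial_{x_1}\|v\|_{L^2_z}|\le h^{-1}\|Qv\|_{L^2_z}$ almost everywhere. For $|x_1|\le\e$ this gives
\[
\|v(0,\cdot)\|\le\|v(x_1,\cdot)\|+\e^{\frac12}h^{-1}\|Qv\|_{L^2(\R^n)}.
\]
Now average in $x_1$ and apply Cauchy--Schwarz.
\end{proof}

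\begin{lemma}\label{l:weak}
Suppose that $\mathcal F_hv_h\rightharpoonup F$ weakly in $L^2(\R^{n-1})$. Then for all real $c\in C_c^\infty(T^*\R^{n-1})$,
\[
\big\|(c|_L)\,F\big\|_{L^2}\le\liminf_{h\to0^+}\|c^wv_h\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Conjugation by $\mathcal F_h$ sends $\bar x$ to $-hD_{\bar\xi}$ and $hD_{\bar x}$ to $\bar\xi$. Hence $\mathcal F_hc^w\mathcal F_h^{-1}=\tilde c^{\,w}(y,hD_y)$, where $\tilde c$ is $c$ after a linear change of variables and $\tilde c(y,0)=c|_L(y)$. For $\psi\in C_c^\infty$,
\[
\tilde c^{\,w}\psi=(2\pi)^{1-n}\int e^{i\langle y,\eta\rangle}\tilde c(y,h\eta)\hat\psi(\eta)\,d\eta+O_{L^2}(h)\longrightarrow\tilde c(y,0)\psi\quad\text{in }L^2 .
\]
The operators $\tilde c^{\,w}$ are self-adjoint and uniformly bounded, so $\mathcal F_hc^wv_h\rightharpoonup(c|_L)F$. The claim follows because the norm is weakly lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:local}]
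Put $u_h:=Op_h(b)\phi_h$. If $p(\rho_0)\ne0$, choose $V$ on which $p\neq0$. Then $b=(b/p)p$, so $\|u_h\|_{L^2}=O(h)$ by \eqref{e:facts}. By \eqref{e:bern}, the left side of the proposition is zero.

Suppose now that $\rho_0\in\Sigma$. By \eqref{e:speed}, after relabeling the normal coordinates, $\partial_{\xi_1}p(\rho_0)\ne0$. The implicit function theorem provides a neighborhood $V$ of $\rho_0$, a real $\lambda\in C_c^\infty(\R\times T^*\R^{n-1})$, and a smooth nonvanishing $e$ such that
\[
q:=\xi_1-\lambda(x_1,z,\zeta)=e\,p\quad\text{on }V.
\]
With $Q$ as in Lemma~\ref{l:energy}, \eqref{e:facts} gives
\begin{equation}\label{e:Q}
Qu_h=Op_h(ebp)\phi_h+O_{L^2}(h)=O_{L^2}(h).
\end{equation}
We identify the graph $\{x_1=0,\ q=0\}$ with $T^*\R^{n-1}$, so that $\Sigma\cap V=L\cap V$. The fibers of $\Sigma\cap V$ are graphs over $\bar\xi$ with area element $|\partial_{\xi''}q|\,d\bar\xi$. Therefore, by \eqref{e:speed},
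\begin{equation}\label{e:J}
d\sigma=J\,dy,\qquad J=|e|\,|H_pr_H|\quad\text{on }\Sigma\cap V.
\end{equation}

\smallskip
\noindent\emph{Step 1: the average is a pairing in $L^2$.}
By Lemma~\ref{l:energy} and \eqref{e:Q}, the functions $F_h:=\mathcal F_h[u_h(0,\cdot)]$ are bounded in $L^2(\R^{n-1})$. They vanish outside a fixed set $\{|\bar\xi|\le R\}$. Pass to a subsequence which realizes the upper limit in the proposition and along which $F_h\rightharpoonup F$. Since $w(x')1_{|\bar\xi|\le R}$ is in $L^2$, Fourier inversion gives
\begin{equation}\label{e:pair}
(2\pi h)^{\frac{k-1}2}\int_{x''=0}w\,u_h\,dx'=\int_{|\bar\xi|\le R}w\,F_h\,dy\longrightarrow\int_{|\bar\xi|\le R}w\,F\,dy .
\end{equation}

\smallskip
\noindent\emph{Step 2: $\mu$ controls the weak limit.}
For $K\subset L$ compact, let $K_\e:=\bigcup_{|t|\le\e}\exp(tH_q)(K)$. We claim that
\begin{equation}\label{e:key}
\int_K|F|^2\,dy\le\liminf_{\e\to0^+}\frac1{2\e}\int_{K_\e}b^2\,d\mu .
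\end{equation}
Take $c_0\in C_c^\infty(T^*\R^{n-1};[0,1])$ equal to $1$ on $K$. Since $H_qx_1=1$, and the $(z,\zeta)$ components of $H_q$ do not depend on $\xi_1$, there is a unique $c(x_1,z,\zeta)$ with
\[
H_qc=0,\qquad c|_{x_1=0}=c_0 .
\]
It satisfies $0\le c\le1$, and $c\in S(1)$ because $\lambda$ has compact support. Then $[Q,c^w]=O(h^2)$, so \eqref{e:Q} yields
\[
\limsup_{h\to0^+}h^{-1}\|Qc^wu_h\|_{L^2}\le C_0,\qquad\text{with $C_0$ independent of }c_0 .
\]
The operator $c^w$ acts only in $z$, so $(c^wu_h)(0,\cdot)=c_0^w[u_h(0,\cdot)]$. We apply Lemma~\ref{l:weak} to $u_h(0,\cdot)$, then Lemma~\ref{l:energy} to $c^wu_h$, and then \eqref{e:facts} with $a=\psi(x_1)c$ for smooth $\psi$ decreasing to $1_{[-\e,\e]}$. The result is
\[
\|F\|_{L^2(K)}\le\liminf_{h\to0^+}\|(c^wu_h)(0,\cdot)\|_{L^2}\le\Big(\frac1{2\e}\int_{|x_1|\le\e}c^2b^2\,d\mu\Big)^{\frac12}+C_0\,\e^{\frac12}.
\]
Let $c_0\to1_K$ pointwise. Then $c\to1_{K_\e}$ on $\{q=0,\ |x_1|\le\e\}$, and $b^2\mu$ is carried by $\{q=0\}$. By dominated convergence, the last integral tends to $\int_{K_\e}b^2\,d\mu$. Sending $\e\to0$ proves \eqref{e:key}.

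\smallskip
\noindent\emph{Step 3: the pointwise bound.}
If $K\cap\supp b=\emptyset$, the right side of \eqref{e:key} is zero. So $F=0$ almost everywhere outside $\supp b$. Next let $K\subset L\cap V$. On $V\cap\{p=0\}$ we have $H_q=eH_p$, so for small $\e$
\[
K_\e\subset\bigcup_{|t|\le T}\varphi_t(K),\qquad T=\e\max_{K_\e}|e| .
\]
Combining this with \eqref{e:key} and the definition \eqref{e:muH} gives
\[
\int_K|F|^2\,dy\le\big(\max_Kb^2\big)\big(\max_K|e|\big)\,\muH(K).
\]
Divide by the Lebesgue measure of $K$, and let $K$ run through closed balls shrinking to a point. By the differentiation theorem for measures \cite[Theorem 3.22]{Fol} and \eqref{e:J}, almost everywhere on $L\cap V$
\[
|F|^2\le b^2\,|e|\,fJ=b^2f\,|H_pr_H|^{-1}J^2 .
\]
That is, $|F|\,dy\le b\sqrt{f|H_pr_H|^{-1}}\,d\sigma$. Inserting this in \eqref{e:pair} proves the proposition, and with it Theorem~\ref{t:main}.
\end{proof}

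\subsection{Existence of the measure $\muH$}\label{s:exist}

This subsection only shows that \eqref{e:muH} makes sense when $\mu$ is not flow invariant. Since $p$ is real and $\phi_h$ is compactly microlocalized, $P^*\phi_h=O_{L^2}(h)$. Let $\mathcal A$ be a self-adjoint quantization of a real $a\in C_c^\infty(T^*M)$. Then
\[
\Big|\int H_pa\,d\mu\Big|=\lim_{h\to0}h^{-1}\big|\langle\mathcal A\phi_h,P^*\phi_h\rangle-\langle P\phi_h,\mathcal A\phi_h\rangle\big|\le C\|a\|_{L^2(\mu)}.
\]
Near a point of $\Sigma$, take coordinates $(t,\rho)$ on $T^*M$ with $H_p=\partial_t$ and $\Sigma\subset\{t=0\}$. For a Borel set $B\subset\Sigma$ in this flow box, let $m_B$ be the image of $1_B(\rho)\mu$ under $t$. Taking $a=\psi(t)c(\rho)$, with $c\to1_B$ in $L^2$ of the $\rho$-marginal of $\mu$, we get
\[
\Big|\int\psi'\,dm_B\Big|\le C\|\psi\|_{L^2(m_B)}.
\]
So the derivative of $m_B$ is a finite measure, and $m_B$ has a bounded density. The same inequality then shows that this density is in $W^{1,2}$, hence continuous. The limit in \eqref{e:muH} is its value at $t=0$. Any $B\Subset\Sigma$ is a finite disjoint union of such sets, whose flowouts are disjoint for small $T$. Finally, a setwise limit of finite measures is a measure by Nikodym's theorem.

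\section{Recurrence: Proof of Theorems~\ref{t:2d} and~\ref{t:recur}}\label{s:recur}

Now let $P=-h^2\Delta_g-1$. Then $\Sigma=\SNH$, every $H$ is conormally transverse, and $\varphi_t=G^{2t}$ on $S^*M$. Eigenfunctions are compactly microlocalized, and their defect measures are $\varphi_t$-invariant \cite[Chapter 5]{Zw}. For $B\Subset\SNH$ and small $\delta$, the flow identifies $(-\delta,\delta)\times B$ with its image $\Lambda(B)\subset S^*M$. By invariance,
\begin{equation}\label{e:product}
\mu=dt\,d\muH\quad\text{on }\Lambda(B).
\end{equation}

For both theorems it suffices to show that $f=0$ almost everywhere on $\pi_H^{-1}(A)$ for every defect measure of eigenfunctions. Indeed, every subsequence of $\{\phi_h\}$ has a further subsequence with a defect measure, and part~\ref{B} of Theorem~\ref{t:main} then gives the bound for $\phi_h$. For the derivatives, note that $P(1+hX)\phi_h=[P,hX]\phi_h=O_{L^2}(h)$ and $\|(1+hX)\phi_h\|^2_{L^2}\to\int(1+\xi(X)^2)\,d\mu\ge1$. After normalization, $(1+hX)\phi_h$ is therefore a compactly microlocalized quasimode whose defect measure is at most $C\mu$. It satisfies \eqref{e:restr} by \cite{Tacy}, so Theorem~\ref{t:main} applies to it as well.

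\subsection{Proof of Theorem~\ref{t:recur}}

Here we follow the recurrence argument of \cite{Gal,CG}. Let $\{B_j\}$ be a countable basis of relatively compact open subsets of $\SNH$. Let $N_j$ be the set of $\rho\in B_j$ for which $\{t:\varphi_t(\rho)\in B_j\}$ is bounded above or bounded below. By the Poincar\'e recurrence theorem, $\mu$-almost every point of $\Lambda(B_j)$ returns to $\Lambda(B_j)$ at arbitrarily large positive and negative times. No point of $\Lambda(N_j)$ does so, and \eqref{e:product} gives $\muH(N_j)=0$. Since $\SNH\setminus\mathcal R_H=\bigcup_jN_j$, we have $f=0$ almost everywhere outside $\mathcal R_H$. By hypothesis, this covers almost all of $\pi_H^{-1}(A)$.\qed

\subsection{Proof of Theorem~\ref{t:2d}}

We rule out an invariant density directly, in the spirit of the criteria in \cite{SZ,Gal,WX}. Cutting $\gamma$ into pieces, we may assume that it parametrizes a compact subarc $A$ of an embedded open arc $H$, and we take $w=|\gamma'|^{-1}1_A$.

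Suppose that $f>0$ on a set of positive measure. Then there are an open arc $B\Subset\SNH$ and a Borel set $Z_0\subset B$ such that $\sigma(Z_0)>0$, $\mu^{\rm s}(Z_0)=0$, and $f$ lies between two positive constants on $Z_0$. The set $Z=\Lambda(Z_0)$ is contained in the smooth surface $\Lambda(B)$. By \eqref{e:product}, $C^{-1}\mathcal H^2\le\mu\le C\mathcal H^2$ on $Z$, where $\mathcal H^2$ is two-dimensional Hausdorff measure.

For $m\in\Z$, let $J_m$ be the Jacobian of $\varphi_m|_{\Lambda(B)}$. For every Borel set $Y\subset Z\cap\varphi_{-m}(Z)$,
\[
\int_YJ_m\,d\mathcal H^2=\mathcal H^2(\varphi_m(Y))\le C\mu(\varphi_m(Y))=C\mu(Y)\le C^2\mathcal H^2(Y).
\]
Thus $J_m\le C^2$ almost everywhere on $Z\cap\varphi_{-m}(Z)$. By Poincar\'e recurrence, some $\rho\in Z$ satisfies $J_m(\rho)\le C^2$ for infinitely many positive and infinitely many negative $m$.

Let $TS^*M=\R H_p\oplus E_+\oplus E_-$ be the Anosov splitting. The plane $T_\rho\Lambda(B)$ is spanned by $H_p$ and a unit vector $v\in E_+\oplus E_-$. Since the splitting is continuous and invariant, $J_m(\rho)\ge c|d\varphi_mv|$ with $c>0$. At least one component of $v$ is nonzero, so $|d\varphi_mv|\to\infty$ as $m\to+\infty$ or as $m\to-\infty$. This contradiction shows that $f=0$ almost everywhere.\qed

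\end{document}
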